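\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{times}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{example}[subsubsection]{Example}
\numberwithin{equation}{subsubsection}

\newcommand{\SH}{\mathcal{SH}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Motivic local terms without nearby cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Jin's theorem that the local terms of a contracting correspondence in the motivic stable homotopy category are the naive ones. Nearby cycles and specialization are replaced by one chart of a blow-up and an $\Aff^1$-homotopy. The proof applies to every constructible motivic spectrum once the exponential characteristic is inverted, so the hypothesis on nearby cycles in the original statement can be dropped.
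\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The \emph{Lefschetz--Verdier formula} (\cite[III]{SGA5}) writes the trace of a correspondence on cohomology as a sum of \emph{local terms}, indexed by the components of the fixed locus. These terms are defined by duality and are hard to evaluate. Deligne conjectured that, after twisting by a high power of Frobenius, they become traces on stalks. Pink proved this assuming resolution of singularities (\cite{Pin}), and Fujiwara proved it in general by rigid geometry (\cite{Fuj}). Varshavsky then found an algebraic explanation: if a correspondence on $X$ is \emph{contracting} near a closed subscheme $Z$, its local terms along $Z$ can be computed after restriction to $Z$ (\cite[Thm. 2.1.3]{Var}).

Jin carried this theorem over to motivic spectra, where local terms are quadratic forms (\cite[Thm. 5.2.14]{Jin}). Like Varshavsky, he deforms to the normal cone of $Z$. This requires the nearby cycle functor, the compatibility of traces with specialization, Verdier's theorem on restriction to the zero section, and the additivity of traces. It also requires a hypothesis: the nearby cycles of the given spectrum must be constructible and compatible with duality (\cite[6.4.3]{Jin}). The hypothesis is known to hold in characteristic zero and with rational coefficients. Categorical traces have since shortened the compatibility arguments (\cite{LZ}), but the later variants of the theorem that we know of still pass through the normal cone (\cite{Var2}, \cite{GV}, \cite{FK}, \cite{Wan}, \cite{AY}).

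We prove the theorem directly, and without the hypothesis.

\begin{theorem}[see Theorem~\ref{th:main}]
Let $k$ be a field of exponential characteristic $p$, and let $c:C\to X\times_kX$ be contracting near a closed subscheme $Z\subset X$ in a neighborhood of its fixed points. Let $K\in\SH_c(X)[1/p]$ be any constructible object, $v$ a virtual vector bundle on $C$, and $u:c_1^*K\to c_2^!K\otimes Th(v)$ a map. On every connected open subset of $Fix(c)$ whose image meets $Z$, the trace of $u$ is the push-forward of the trace of its restriction $u_Z$. In particular, the quadratic local terms of $u$ and $u_Z$ coincide there whenever they are defined.
\end{theorem}

The essential case is $K_{|Z}=0$. Let $\pi:V\to X\times X$ be the open part of the blow-up of $Z\times Z$ on which the ideal of $Z\times X$ contains that of $X\times Z$. There are two observations.
\begin{enumerate}
\item The object $M=\DD K\boxtimes K$ satisfies $M\simeq\pi_*\pi^*M$. This is checked on generators in the second variable, where it follows by scaling one coordinate to zero.
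\item Since $c$ is contracting, the part of $C\times_{X\times X}V$ lying over the exceptional divisor is open and closed.
\end{enumerate}
By (1), a correspondence pulled back to $V$ is determined by its restriction away from the exceptional divisor. So the summand provided by (2) is zero, and the local term is computed from that summand.

The idea of blowing up the square of the boundary is Pink's, and was developed by Abbes and Saito (\cite[\S\S1.3, 2.2]{AS}). Their computations on the blow-up assume control of the ramification, for instance tameness along a normal crossing divisor. The new point here is that (1) holds for all $X$, $Z$ and $K$. The homotopy argument behind it is adapted from the proof of Verdier's theorem (\cite[\S8]{Ver}, \cite[\S3]{Var}, \cite[\S6.3]{Jin}; see also \cite[\S3]{Var2}).

Besides the six functors and the K\"unneth formula needed to define the trace, we quote only the results listed in~\ref{num:inputs}. They serve to produce generators, a step which is also present in \cite{Jin}. No result of \cite{Jin} or \cite{Var} is assumed. Sections~\ref{sec:prelim} and~\ref{sec:trace} deal with generators and with the trace. In Section~\ref{sec:local} we reduce the theorem to a vanishing statement, which is proved in Section~\ref{sec:blowup}.

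\section{Preliminaries}
\label{sec:prelim}

\subsection{Notations and conventions}

\subsubsection{}
We fix a field $k$ of exponential characteristic $p$. Schemes are separated and of finite type over $k$, and unmarked products are over $k$. We also fix a set of primes $\mathfrak{P}$, containing $p$ if $p>1$. From now on $\SH(X)$ means the stable $\infty$-category $\SH(X)[\mathfrak{P}^{-1}]$, and $\Hom$ means homotopy classes of maps. The thick subcategory $\SH_c(X)$ of \textbf{constructible} objects is generated by the $g_\#\one_W(n)$, with $g:W\to X$ smooth and $n\in\mathbb{Z}$.

\subsubsection{}
We use the six functors freely (\cite{Ayo}, \cite[Thm. 2.4.50]{CD}). An object \textbf{vanishes on} a subscheme if its $*$-pullback to it is zero. By localization, vanishing can be tested on a finite cover by locally closed subschemes. By homotopy invariance, pullback along $\Aff^1\times X\to X$ is fully faithful.

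For $a:X\to\operatorname{Spec}k$ we put $\KK_X=a^!\one_k$ and $\DD K=\underline{Hom}(K,\KK_X)$. The evaluation map is $\epsilon_K:\DD K\otimes K\to\KK_X$.

\subsubsection{}
Throughout, $i:Z\to X$ is a closed immersion with ideal $\II$ and open complement $j:U\to X$. For an $X$-scheme $Y$, we write $Z_Y$ and $j_Y:U_Y\to Y$ for the base changes of $Z$ and $j$.

\subsection{Generators}

\subsubsection{}
\label{num:inputs}
We need the following published results.
\begin{enumerate}
\item[(a)] (\cite{Hir}; \cite[X Thm. 2.1]{ILO}) Suppose that $k$ is perfect. Let $T$ be an integral scheme, $D\subsetneq T$ a closed subset and $\ell\neq p$ a prime. There is a proper, surjective, generically finite morphism $h:Y\to T$ of degree prime to $\ell$, such that $Y$ is smooth and integral and $h^{-1}(D)$ is the support of a strict normal crossing divisor. If $p=1$, then $h$ can be taken birational.
\item[(b)] (\cite[Thm. 2.1.1]{EK}) Base change to the perfect closure of $k$ induces an equivalence on each category $\SH(X)$.
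\item[(c)] (\cite[Prop. 2.2.5]{EK}) Let $h:T'\to T$ be the projection from the closed subscheme of $\Aff^1_T$ defined by a monic polynomial of degree $d$. There is a transformation $h_*h^*\to id$ whose composition with the unit $id\to h_*h^*$ is multiplication by $d_\epsilon=d-\lfloor d/2\rfloor(1-\langle-1\rangle)$.
\end{enumerate}
Suppose that $p>1$. As $-1$ is a sum of two squares in $\mathbb{F}_p$, we have $(1-\langle-1\rangle)^2=2-2\langle-1\rangle=0$ in the ring $GW(\mathbb{F}_p)$, which acts on $\SH$ (\cite{Mor}). Hence $d_\epsilon(2d-d_\epsilon)=d^2$. So in (c), multiplication by $d^2$ factors through $h_*h^*$. The same then holds for a composition of such morphisms, with $d$ the total degree.

\subsubsection{}
Call $f:Y\to X$ \textbf{monomial} if $Y$ is smooth over $k$ and $Z_Y$ is an effective Cartier divisor, possibly empty, whose support has strict normal crossings. The next lemma is a form of a standard d\'evissage (\cite[Prop. 2.2.27]{Ayo}, \cite[\S2.4]{BD}, \cite[Lemma 2.3.6]{Jin}). We include its proof.

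\begin{lemma}
\label{lm:gen}
Suppose that $k$ is perfect. Every object of $\SH_c(X)$ which vanishes on $Z$ lies in the thick subcategory generated by the objects $f_*j_{Y!}\one(n)$, with $f:Y\to X$ proper and monomial and $n\in\mathbb{Z}$.
\end{lemma}

\begin{proof}
Let $\mathcal{Q}$ be the Verdier quotient by this subcategory. For $g:W\to U$, put $[W]=j_!g_!\one_W$. By Mayer--Vietoris and purity for smooth morphisms, the twists of the $[W]$ generate the constructible objects vanishing on $Z$. We show that $[W]=0$ in $\mathcal{Q}$, by induction on $\dim W$.

By localization and induction, replacing $W$ by a dense open subset does not change $[W]$ in $\mathcal{Q}$. So we may assume that $W$ is integral and affine. Take its closure in some $\mathbb{P}^N_X$ and blow up the inverse image of $Z$. This gives an integral proper $X$-scheme $T$, containing $W$ as a dense open subset, such that $Z_T$ is a Cartier divisor. Given $\ell\neq p$, apply~\ref{num:inputs}(a) to $(T,Z_T)$ to get $h:Y\to T$, of degree $d$. Then $Y\to X$ is proper and monomial, so in $\mathcal{Q}$ we have $[h^{-1}W]\simeq[U_Y]=0$. This remains true when $W$ is shrunk.

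If $p=1$, take $h$ birational, and we are done. Otherwise write $k(Y)/k(W)$ as a tower of simple extensions. After shrinking $W$, the morphism $h^{-1}W\to W$ is a composition of morphisms as in~\ref{num:inputs}(c). So $d^2\cdot id_{[W]}$ factors through $[h^{-1}W]$, and is zero in $\mathcal{Q}$. As $\ell$ varies, the integers $d$ have no common prime factor other than $p$, which is invertible. Hence $[W]=0$.
\end{proof}

\section{Correspondences and the trace}
\label{sec:trace}

\subsection{The trace map}

\subsubsection{}
Let $p_1,p_2:X\times X\to X$ be the projections and $\delta$ the diagonal. For $K,L\in\SH_c(X)$, the K\"unneth formula (\cite[Thm. 1.2.2]{JY}) says that the canonical map $\DD K\boxtimes L\to\underline{Hom}(p_1^*K,p_2^!L)$ is invertible. Equivalently, for every $P\in\SH(X\times X)$ we have a bijection
\begin{align}
\label{eq:kun}
\Hom(P,\DD K\boxtimes L)\simeq\Hom(p_{2!}(p_1^*K\otimes P),L),
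\end{align}
natural in $P$, $K$ and $L$. It sends $x$ to the composition
\begin{align}
\label{eq:kunexp}
p_{2!}(p_1^*K\otimes P)\xrightarrow{x}p_{2!}((K\otimes\DD K)\boxtimes L)\simeq a^*a_!(K\otimes\DD K)\otimes L\to L,
\end{align}
whose last map comes from the pairing $a_!(K\otimes\DD K)\to a_!\KK_X\to\one_k$.

\subsubsection{}
Fix a morphism $c=(c_1,c_2):C\to X\times X$ and a virtual vector bundle $v$ on $C$, with Thom object $Th(v)$. Pullbacks of $v$ are also written $v$. From now on we put
\begin{align}
P=c_!Th(-v),\qquad \Phi(K)=p_{2!}(p_1^*K\otimes P)\simeq c_{2!}(c_1^*K\otimes Th(-v)).
\end{align}
Let $K\in\SH_c(X)$. By adjunction and~\eqref{eq:kun}, a \textbf{cohomological correspondence} $c_1^*K\to c_2^!K\otimes Th(v)$ can be given in either of the forms
\begin{align}
u:\Phi(K)\to K,\qquad \bar u:P\to\DD K\boxtimes K.
\end{align}

\subsubsection{}
Let $c':Fix(c)\to X$ be the base change of $c$ along $\delta$. For a subscheme $\beta\subset Fix(c)$, put $P_\beta=(c'_{|\beta})_!Th(-v)$, so that $P_{Fix(c)}\simeq\delta^*P$. The twisted bivariant group of $\beta$ is
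\begin{align}
H(\beta/k,-v)=\Hom(Th(-v),\KK_\beta)\simeq\Hom(P_\beta,\KK_X).
\end{align}
Restriction to an open subscheme $\beta_1\subset\beta$ is induced by the counit $P_{\beta_1}\to P_\beta$. Push-forward from a closed subscheme $\beta_2\subset\beta$ is induced by the unit $P_\beta\to P_{\beta_2}$. These two operations commute.

\begin{definition}[{\cite[\S3.2, Def. 5.1.2]{Jin}}]
Let $\beta\subset Fix(c)$ be open. For any map $x:P\to M$ in $\SH(X\times X)$, write $\rho_\beta(x)$ for the composition $P_\beta\to\delta^*P\xrightarrow{\delta^*x}\delta^*M$. The \textbf{trace} of $u$ on $\beta$ is
\begin{align}
Tr_\beta(u)=\epsilon_K\circ\rho_\beta(\bar u)\in H(\beta/k,-v).
\end{align}
We omit $\beta$ when it is all of $Fix(c)$. The trace is unchanged if $C$ is replaced by an open neighborhood of $Fix(c)$.
\end{definition}

\subsection{Restriction to an invariant subscheme}

\subsubsection{}
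\label{num:restr}
Suppose that $Z$ is \textbf{$c$-invariant}, meaning that $c_2^{-1}(Z)\subset c_1^{-1}(Z)$ as sets. Then $c$ restricts to $c_Z:c_2^{-1}(Z)_{red}\to Z\times Z$, and there is a closed immersion $i_c:Fix(c_Z)\to Fix(c)$ with image $c'^{-1}(Z)$. Put $\iota=i\times i$. By base change, the analogue of $P$ for $c_Z$ is $\iota^*P$, and the analogue $\Phi_Z$ of $\Phi$ satisfies $\Phi_Zi^*\simeq i^*\Phi$. The \textbf{restriction} of $u$ is
\begin{align}
u_Z=i^*u:\Phi_Z(K_Z)\to K_Z,\qquad K_Z=i^*K.
\end{align}
Write $K'\to K\xrightarrow{q}K''$ for the localization sequence $j_!j^*K\to K\to i_*K_Z$. For every $L\in\SH(X)$, adjunction gives
\begin{align}
\label{eq:adj}
\Hom(\Phi(L),K'')\simeq\Hom(\Phi_Z(i^*L),K_Z).
\end{align}

The following lemma is the Lefschetz--Verdier formula for the closed immersion $i$.

\begin{lemma}
\label{lm:closed}
There is a unique $u'':\Phi(K'')\to K''$ with $u''\circ\Phi(q)=q\circ u$. It satisfies $Tr(u'')=i_{c*}Tr(u_Z)$.
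\end{lemma}

\begin{proof}
Since $i^*q$ is invertible, \eqref{eq:adj} gives existence and uniqueness, and shows that $i^*u''=u_Z$.

Under the duality isomorphism $\DD K''\simeq i_*\DD K_Z$, the evaluation $\epsilon_{K''}$ is $i_*\epsilon_{K_Z}$ followed by the counit $i_*\KK_Z\to\KK_X$. In particular $K''$ and $K_Z$ give the same pairing in~\eqref{eq:kunexp}. We also have $\DD K''\boxtimes K''\simeq\iota_*(\DD K_Z\boxtimes K_Z)$. By base change and the projection formula, $i^*$ therefore takes the composition~\eqref{eq:kunexp} for $\bar u''$ to the corresponding composition on $Z$ for $\iota^*\bar u''$. As $i^*u''=u_Z$, we get $\iota^*\bar u''=\bar u_Z$. Restricting to the diagonal and evaluating, we find that $Tr(u'')$ is
\[
\delta^*P\to i_*i^*\delta^*P\xrightarrow{i_*Tr(u_Z)}i_*\KK_Z\to\KK_X.
\]
Since $i_*i^*\delta^*P\simeq P_{Fix(c_Z)}$, this is $i_{c*}Tr(u_Z)$.
\end{proof}

\section{Local terms of contracting correspondences}
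\label{sec:local}

\subsection{Contracting correspondences}

\subsubsection{}
On any scheme over $X\times X$, let $\II_1$ and $\II_2$ be the ideals generated by $\II$ through the two projections.

\begin{definition}[{\cite[2.1.1]{Var}}]
The correspondence $c$ is \textbf{contracting near $Z$} if, on $C$, we have $\II_1\subset\II_2$ and $\II_1^n\subset\II_2^{n+1}$ for some $n$. The first inclusion implies that $Z$ is $c$-invariant.
\end{definition}

The second inclusion is used only through the next lemma. Its case $T=Fix(c)$ is \cite[Thm. 2.1.3(a)]{Var}.

\begin{lemma}
\label{lm:clopen}
Let $c$ be contracting near $Z$, and let $T$ be a $C$-scheme on which $\II_2\subset\II_1$. Then the zero set of $\II_1$ is open and closed in $T$.
\end{lemma}

\begin{proof}
On $T$ we have $\II_1^n\subset\II_2^{n+1}\subset\II_1^{n+1}$. By Nakayama's lemma, $\II_1^n$ is zero near every point of the zero set.
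\end{proof}

\subsubsection{}
We write $T^\circ$ for this set, with its open subscheme structure. In particular $F=Fix(c)^\circ$ is an open and closed subscheme of $Fix(c)$ with underlying set $c'^{-1}(Z)$. The following proposition is proved in~\ref{num:proofvan}.

\begin{proposition}
\label{prop:van}
Let $c$ be contracting near $Z$, and let $K\in\SH_c(X)$ vanish on $Z$. Then $\rho_F(x)=0$ for every map $x:P\to\DD K\boxtimes K$.
\end{proposition}

\subsection{Comparison with the naive local terms}

\subsubsection{}
\label{num:setting}
Suppose that $c$ is \textbf{contracting near $Z$ in a neighborhood of fixed points}, that is, its restriction to some open neighborhood of $Fix(c)$ in $C$ is contracting near $Z$. Define $c_Z$ and $u_Z$ as in~\ref{num:restr}, after restricting to any open neighborhood of $Fix(c)$ on which $Z$ is invariant. Neither $Fix(c_Z)$ nor $Tr(u_Z)$ depends on this choice. Let $\beta\subset Fix(c)$ be a connected open subset such that $c'(\beta)$ meets $Z$, and put $\beta'=i_c^{-1}(\beta)$.

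\subsubsection{}
\label{num:ori}
Quadratic local terms are defined under further assumptions (\cite[5.1.4]{Jin}): $p\neq2$, the rank of $v$ is zero, $\beta$ is proper, and one is given an isomorphism $v_{0|\beta}\simeq w^{\otimes2}\otimes\det(-v_{|\beta})$, with $w$ a line bundle on $\beta$ and $v_0$ a line over $k$. The unit and the $SL^c$-orientation of the Hermitian $K$-theory spectrum $KO$, followed by proper push-forward, then give a map
\begin{align}
\label{eq:deg}
H(\beta/k,-v)\to KO(\beta/k,v_{0|\beta})\to GW(k,v_0),
\end{align}
with $\mathfrak{P}$ inverted in all groups. The \textbf{local term} $LT_\beta(u)$ is the image of $Tr_\beta(u)$. Restricting these data to $\beta'$ defines the \textbf{naive local term} $LT_{\beta'}(u_Z)$.

\begin{theorem}
\label{th:main}
In the setting of~\ref{num:setting}, for every $K\in\SH_c(X)$ and every $u:c_1^*K\to c_2^!K\otimes Th(v)$ we have
\begin{align}
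Tr_\beta(u)=i_{c*}Tr_{\beta'}(u_Z)\quad\text{in }H(\beta/k,-v).
\end{align}
Under the assumptions of~\ref{num:ori}, we have $LT_\beta(u)=LT_{\beta'}(u_Z)$.
\end{theorem}

\begin{proof}
The second assertion follows from the first, since~\eqref{eq:deg} is compatible with push-forward along $\beta'\to\beta$. For the first, shrink $C$ so that $c$ is contracting near $Z$. As $\beta$ is connected and meets $F$, it lies in $F$. By Lemma~\ref{lm:closed}, it suffices to show that $Tr_F(u)=Tr_F(u'')$.

We use one step of the filtration that underlies the additivity of traces (\cite[III 4.13]{SGA5}). In the $\infty$-category $\SH(X\times X)$, consider the square
\[
\xymatrix@=14pt{
\DD K\boxtimes K\ar[r]\ar[d] & \DD K\boxtimes K''\ar[d]\\
\DD K'\boxtimes K\ar[r] & \DD K'\boxtimes K''.
}
\]
Let $\nu:N\to\DD K\boxtimes K$ be the fiber of its diagonal. The fibers of the left side, the diagonal and the right side are related by maps
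\[
\DD K''\boxtimes K\xrightarrow{\alpha}N\xrightarrow{\gamma}\DD K''\boxtimes K''
\]
with $\nu\alpha=\DD q\boxtimes1$, $\gamma\alpha=1\boxtimes q$ and $(\DD q\boxtimes1)\gamma=(1\boxtimes q)\nu$. The cofiber of $\alpha$ is the fiber of the bottom side, namely $\DD K'\boxtimes K'$.

Since $i^*K'=0$, \eqref{eq:kun} and~\eqref{eq:adj} give $\Hom(P,\DD K'\boxtimes K'')=0$. So $\bar u=\nu x$ for some $x:P\to N$. Then $(\DD q\boxtimes1)\gamma x=(1\boxtimes q)\bar u$. Under~\eqref{eq:kun} this is the equation characterizing $u''$, so $\gamma x=\bar u''$.

By Proposition~\ref{prop:van} applied to $K'$, the composition of $\rho_F(x)$ with $\delta^*N\to\DD K'\otimes K'$ is zero. Hence $\rho_F(x)=\delta^*\alpha\circ y$ for some $y:P_F\to\DD K''\otimes K$, and
\[
Tr_F(u)=\epsilon_K\circ(\DD q\otimes1)\circ y=\epsilon_{K''}\circ(1\otimes q)\circ y=Tr_F(u'').
\]
The middle equality is the definition of $\DD q$.
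\end{proof}

\section{Blowing up the product}
\label{sec:blowup}

It remains to prove Proposition~\ref{prop:van}.

\subsection{A chart of the blow-up}

\subsubsection{}
\label{num:chart}
We keep $(X,Z)$ as the first factor and let the second factor vary. Let $D$ be a closed subscheme of a scheme $Y$. On schemes over $X\times Y$, let $\II_1$ and $\II_2$ be the ideals generated by those of $Z$ and $D$. Define
\begin{align}
\pi_Y:V_Y\to X\times Y
\end{align}
to be the open subscheme of the blow-up of $\II_1+\II_2$ on which $\II_1$ equals the exceptional ideal. By the universal property of blow-ups, $V_Y$ is final among the $(X\times Y)$-schemes on which $\II_1$ is invertible and contains $\II_2$. This has two consequences.
\begin{enumerate}
\item The morphism $\pi_Y$ is an isomorphism over $U\times Y$. Over $X\times(Y-D)$, it is the open immersion of $U\times(Y-D)$.
\item Let $f:Y'\to Y$ be a morphism, and equip $Y'$ with $f^{-1}(D)$. Then $V_{Y'}$ is the closed subscheme of $V_Y\times_YY'$ defined by the $\II_1$-power torsion. The two agree over $U\times Y'$, and everywhere if $f$ is flat.
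\end{enumerate}
For $(Y,D)=(X,Z)$ we simply write $\pi:V\to X\times X$.

\begin{example}
For $X=\Aff^1$ and $Z=\{0\}$, we have $V=\Aff^2$ and $\pi(t,s)=(t,st)$. The contracting correspondence $z\mapsto(z^2,z)$ pulls back to the curve $z(1-sz)=0$. This is the disjoint union of the exceptional line and a hyperbola.
\end{example}

\subsection{A vanishing theorem}

\subsubsection{}
Fix any $A\in\SH(X)$. For $(Y,D)$ as above and $B\in\SH(Y)$, put
\begin{align}
\Theta_Y(B)=\pi_{Y*}\pi_Y^*(A\boxtimes B)\in\SH(X\times Y).
\end{align}
The functor $\Theta_Y$ is exact and commutes with Tate twists. By~\ref{num:chart}(2) and smooth base change, it also commutes with \'etale pullback in $Y$.

\begin{lemma}
\label{lm:homotopy}
Let $Y=\Aff^n$, let $D$ be the divisor of a monomial $t$, and let $B$ be the extension by zero of $\one_{Y-D}$. Then $\Theta_Y(B)$ vanishes on $X\times D$.
\end{lemma}

\begin{proof}
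Let $y$ be a coordinate occurring in $t$ with exponent $m\geqslant1$, and put $Y_0=\{y=0\}$. It suffices to prove vanishing on $X\times Y_0$. In this proof, write $\pi=\pi_Y$ and $E=\pi^*(A\boxtimes B)$. Let $\lambda$ be the coordinate of $\Aff^1$, and let $pr$ denote any projection forgetting $\Aff^1$.

Let $h:\Aff^1\times Y\to Y$ multiply $y$ by $\lambda$ and fix the other coordinates. We use the same letter for the induced morphism $\Aff^1\times X\times Y\to X\times Y$. On $\Aff^1\times V_Y$ the ideal $\II_1$ is invertible and contains $t$, hence also $h^*t=\lambda^mt$. So $h$ lifts uniquely to $\tilde h:\Aff^1\times V_Y\to V_Y$, and $\tilde h$ is the identity at $\lambda=1$.

The open immersion of $h^{-1}(Y-D)=\mathbb{G}_m\times(Y-D)$ into $\Aff^1\times(Y-D)$ gives a map $h^*B\to pr^*B$. It is the identity at $\lambda=1$, and its source vanishes at $\lambda=0$. Taking the external product with $A$ and pulling back, we get a map $\theta:\tilde h^*E\to pr^*E$ with the same two properties. Consider
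\[
\phi:h^*\pi_*E\to(1\times\pi)_*\tilde h^*E\xrightarrow{\theta}(1\times\pi)_*pr^*E\simeq pr^*\pi_*E,
\]
where the first map is the base change map and the last is smooth base change. Base change maps are natural and transitive, so for $\lambda\in\{0,1\}$ the restriction $\phi_\lambda$ of $\phi$ is
\[
h_\lambda^*\pi_*E\to\pi_*\tilde h_\lambda^*E\xrightarrow{\theta_\lambda}\pi_*E.
\]
Thus $\phi_1=id$ and $\phi_0=0$.

Let $G$ be the restriction of $\pi_*E$ to $X\times Y_0$. On $\Aff^1\times X\times Y_0$ we have $h=pr$, so $\phi$ restricts to an endomorphism of $pr^*G$. By homotopy invariance, its restrictions to $\lambda=0$ and $\lambda=1$ agree. Hence $id_G=0$.
\end{proof}

\begin{proposition}
\label{prop:key}
If $B\in\SH_c(X)$ vanishes on $Z$, then $\pi_*\pi^*(A\boxtimes B)$ vanishes on $X\times Z$.
\end{proposition}

\begin{proof}
The formation of $V$ commutes with field extension. The equivalences of~\ref{num:inputs}(b) commute with inverse images, hence with direct images. So we may assume that $k$ is perfect. By Lemma~\ref{lm:gen} we may then take $B=f_*B_Y$, where $f:Y\to X$ is proper and monomial and $B_Y=j_{Y!}\one$. Equip $Y$ with $D=Z_Y$.

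By~\ref{num:chart}(1), the pullback of $A\boxtimes B_Y$ to $V\times_XY$ vanishes outside $U\times U_Y$. By~\ref{num:chart}(2), it is therefore the direct image of its restriction to the closed subscheme $V_Y$. The projection formula and proper base change for $f$ now give
\[
\Theta_X(f_*B_Y)\simeq(1\times f)_*\Theta_Y(B_Y).
\]
By proper base change again, it suffices to show that $\Theta_Y(B_Y)$ vanishes on $X\times Z_Y$. Zariski locally, $Y$ has an \'etale morphism to $\Aff^n$ under which $Z_Y$ is the inverse image of the divisor of a monomial. So Lemma~\ref{lm:homotopy} applies.
\end{proof}

\subsection{End of the proof}

\subsubsection{Proof of Proposition~\ref{prop:van}}
\label{num:proofvan}
Put $M=\DD K\boxtimes K$. If $P'\in\SH(X\times X)$ vanishes on $U\times X$, then $p_1^*K\otimes P'=0$, so $\Hom(P',M)=0$ by~\eqref{eq:kun}. By localization, this means that
\begin{align}
\label{eq:star}
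M\xrightarrow{\sim}(j\times1)_*(j\times1)^*M.
\end{align}
It follows that the unit
\begin{align}
\label{eq:unit}
M\to\pi_*\pi^*M
\end{align}
is invertible. Indeed, over $X\times U$ it is the restriction of~\eqref{eq:star}, by~\ref{num:chart}(1). On $X\times Z$ its source vanishes because $K_{|Z}=0$, and its target vanishes by Proposition~\ref{prop:key}.

Regard $U\times X$ as an open subscheme of $V$, and consider the pullback maps
\[
\Hom(P,M)\to\Hom(\pi^*P,\pi^*M)\to\Hom(P_{|U\times X},M_{|U\times X}).
\]
The first is bijective by~\eqref{eq:unit}, and the composition is bijective by~\eqref{eq:star}. So the second is bijective.

By base change, $\pi^*P$ is the $!$-direct image of $Th(-v)$ from $C_V=C\times_{X\times X}V$. Lemma~\ref{lm:clopen} applies to $C_V$, and the open and closed subscheme $C_V^\circ$ contributes a direct summand $Q$ of $\pi^*P$ which vanishes on $U\times X$. The second map above thus kills the summand $\Hom(Q,\pi^*M)$. Therefore
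\begin{align}
\label{eq:zero}
\Hom(Q,\pi^*M)=0.
\end{align}

Finally, let $b:\widetilde X\to X$ be the blow-up of $Z$. For the morphism $\delta b:\widetilde X\to X\times X$, the ideal $\II_1=\II_2$ is invertible, so $\delta b$ lifts to $\sigma:\widetilde X\to V$. The base change of $C_V^\circ\subset C_V$ along $\sigma$ is $F\times_X\widetilde X\subset Fix(c)\times_X\widetilde X$. Hence, for any $x:P\to M$, the map $b^*\rho_F(x)$ is the pullback along $\sigma$ of
\[
Q\to\pi^*P\xrightarrow{\pi^*x}\pi^*M,
\]
which is zero by~\eqref{eq:zero}. Now $b$ is proper and an isomorphism over $U$, while $\delta^*M=\DD K\otimes K$ vanishes on $Z$. By proper base change, $\delta^*M\to b_*b^*\delta^*M$ is invertible. So $b^*$ is injective on $\Hom(P_F,\delta^*M)$, and $\rho_F(x)=0$. \qed

\end{document}
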